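# Bouncing trimer and other footed bodies: locking windows, finite-time stability and twist modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trimer on a vibrating plate can bounce flat once every two or three periods. Dorbolo, Ludewig and Vandewalle attributed these modes to landings at zero relative speed, which happen only at isolated accelerations. We prove that such modes occupy whole windows of acceleration and are stable in three dimensions, for rigid bodies of general shape standing on three or more feet, with any positive friction and any restitution $\varepsilon<1$. Small tilt, spin and slip are erased exactly within one cycle. The window of period $p$ surrounds $\Gamma_p=\sqrt{1+a_p^2}$, where $\tan a_p=a_p$, which corrects the formula given for the trimer. Its width is at least of order $(1-\varepsilon)^2$. For flat motions both edges are found asymptotically, at distances of order $(1-\varepsilon)^{9/5}$ from $\Gamma_p$. Finally, a slender trimer is shown to keep forever any of $p^2$ patterns of delays between its beads. These include the two observed twist modes and further modes, two of them chiral.

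## 1. Introduction

A ball on a vibrating plate can forget its past. After a slow landing it rebounds infinitely often in a finite time, stays on the plate, and is launched again at a phase fixed by the plate alone. For a body with several feet, this loss of memory is far from obvious. The feet strike in an irregular order, each impact kicks the other feet, and friction couples tilt to slip and spin. We prove here that the memory is nevertheless erased.

### 1.1. Background

The completely inelastic ball has an explicit flight-time relation [1,2]. With partial restitution, chattering and locking were analysed by Luck and Mehta [3]. They estimated how the chattering region of phase space shrinks in the elastic limit, as did Drossel and Prellberg for a shaken box [4].

The dimer has two contacts and additional modes, including one in which its beads strike alternately [5]. Spatial bodies on a vibrating plate have been simulated with detailed impact models [6]. Stability theory for several contacts mostly concerns a floor at rest. Energy methods give attractivity of equilibria [7]. Finite-time stability has been studied for planar bodies with two contacts and inelastic impacts [8]. Spatial chattering has been analysed with linearized kinematics, without gravity or friction [9]. A later account lists spatial bodies and more than two contacts as unexplored [10].

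Dorbolo, Ludewig and Vandewalle [11] observed flat period-2 and period-3 modes of a trimer near the reduced accelerations $\Gamma=5$ and $8$. By requiring a landing at zero relative speed, they proposed for period $p$ the value
$$\Gamma=\sqrt{1+(2p-1)^2\pi^2/4}.\tag{1}$$
Their model treats the body as a point. It does not address stability or detuning, nor the twist modes, in which two beads land together and the third lands separately. We know of no later proof of stability for any of these modes.

### 1.2. Aims and scope

Our aims are (i) to prove that the flat modes are stable on open windows of $\Gamma$, whatever the shape, friction and restitution, (ii) to measure these windows, and (iii) to derive the twist modes. These are Theorems 1, 2 and 3. They concern the full nonlinear equations of motion.

Sect. 2 describes the model. Sect. 3 treats the flat modes and Sect. 4 the twist modes. Sect. 5 concludes and states what remains open.

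## 2. Mechanical set-up

The plate has height $A\sin\omega t$, and $\Gamma=A\omega^2/g>1$. The units of time, length and mass are $1/\omega$, $g/\omega^2$ and the mass of the body. In the frame of the plate, gravity is
$$G(t)=1-\Gamma\sin t .$$
Put $\delta=\arcsin(1/\Gamma)$ and $a=\sqrt{\Gamma^2-1}$. Then $G$ is negative on $(\delta,\pi-\delta)$ and positive on $(\pi-\delta,2\pi+\delta)$. The letters $c,C$ denote positive constants that may change from line to line.

The body touches the plate through $N\ge3$ spherical or pointed feet. Its inertia tensor $I$ is positive definite. It has a rest posture in which all the feet touch. We assume that the point $O$ under the centre of mass then lies in the interior of the support polygon and is not itself a contact point.

Let $h_i$ be the gap under foot $i$, let $H$ be the height of the centre of mass above its rest value, and let $\theta$ be the tilt from the rest posture. If $x_i$ is the rest contact point measured from $O$, then
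$$h_i=H+\phi\cdot x_i+O(\theta^2),\qquad |\phi|=\sin\theta .\tag{2}$$
Since $O$ is interior, the constraints $h_i\ge0$ give $H\ge c\theta$ for small tilt. A small tilt therefore stays small as long as $H$ does.

The generalized velocity is $u=(V,\Omega)$, with norm $\|u\|^2=2K$, where $K$ is the kinetic energy. We write $\hat z$ for the vertical unit vector and $n=(\hat z,0)$. The lowest point of foot $i$, at position $\ell_i$ from the centre of mass, has velocity
$$v_i=B_iu=V+\Omega\times\ell_i .$$
Let $B$ bound the norms of the maps $B_i$. Velocities have locally bounded variation, with one-sided limits $u^\pm$ and jumps $[u]$. The contact impulses are measures $d\Lambda_i=\hat z\,dP_i+dT_i$, with $T_i$ horizontal, and
$$dV=-G\hat z\,dt+\sum_i d\Lambda_i,\qquad d(I\Omega)=\sum_i\ell_i\times d\Lambda_i .\tag{3}$$
We always require that $h_i\ge0$, that $dP_i\ge0$ be carried by $\{h_i=0\}$, and that $|dT_i|\le\mu\,dP_i$.

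Theorem 1 uses only one more property of the contacts. For $0<\gamma\le1$, call a motion *$\gamma$-dissipative* if
$$dK+G\,dH\le-\gamma\,dS,\qquad dS=\sum_i\big(|v_i^-|+|v_i^+|\big)\,dP_i .\tag{4}$$
In words, an impulse transmitted through a moving contact point costs energy in proportion to the speed of that point.

The main example is Moreau's law of non-smooth contact dynamics [12], with the same restitution $\varepsilon\in[0,1)$ in the normal and tangential directions. Put $\bar v_i=(v_i^++\varepsilon v_i^-)/(1+\varepsilon)$. Whenever $h_i=0$, the law requires
$$\hat z\cdot\bar v_i\ge0,\qquad(\hat z\cdot\bar v_i)\,dP_i=0,\qquad\bar v_i\cdot dT_i=-\mu|\bar v_i|\,dP_i .\tag{5}$$
Since $\sum_i[v_i]\cdot[\Lambda_i]=\|[u]\|^2$ at a jump, the energy balance reads
$$dK+G\,dH=\sum_i\frac{v_i^++v_i^-}{2}\cdot d\Lambda_i=-\mu\sum_i|\bar v_i|\,dP_i-\frac{1-\varepsilon}{2(1+\varepsilon)}\|[u]\|^2,$$
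where the last term is present only at jumps. Moreover $|v_i^-|+|v_i^+|\le2|\bar v_i|+B\|[u]\|$ and $\sum_i[P_i]=[V_z]\le\|[u]\|$. Hence, for $\mu>0$, (4) holds with
$$\gamma=\min\Big\{1,\ \frac\mu2,\ \frac{1-\varepsilon}{2B(1+\varepsilon)}\Big\}.\tag{6}$$

Law (5) always admits *flat motions*. In these, $\Omega=0$ and the vertical impulse is shared among the feet with its centre of pressure at $O$. The common gap then moves as a ball of restitution $\varepsilon$.

With friction, the motion from general initial data need not be unique, and we do not address its existence. As is usual in this subject, the stability statements apply to every motion, for as long as it exists.

## 3. Results for the flat modes

### 3.1. Soft landing and choice of accelerations

This subsection recalls the flight of the inelastic ball [1,2] in a convenient form. A body leaving rest at $t=\delta$ has, with $\tau=t-\delta$, the gap
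$$b_0=1+a\tau-\frac{\tau^2}2-\cos\tau-a\sin\tau=(\tau-\sin\tau)\big(a-Q(\tau)\big),\tag{7}$$
where
$$Q=\frac{\tau^2/2-1+\cos\tau}{\tau-\sin\tau},\qquad Q'=\left(\frac{\tau\cos(\tau/2)-2\sin(\tau/2)}{\tau-\sin\tau}\right)^2 .$$
As $Q$ increases strictly from $0$ to $\infty$, the gap has exactly one zero with $\tau>0$. The landing speed vanishes exactly when $\tan(\tau/2)=\tau/2$, and then $Q=\tau/2$. The soft landings therefore occur at
$$\Gamma_p=\sqrt{1+a_p^2},\qquad\tan a_p=a_p,\qquad(p-1)\pi<a_p<(p-\tfrac12)\pi,\qquad p\ge2 .\tag{8}$$
This gives $\Gamma_2\approx4.603$ and $\Gamma_3\approx7.790$, whereas (1) gives $4.82$ and $7.92$. Formula (1) does not solve the condition $\sin(2a+\delta)=\sin\delta$ derived in [11], since it makes the left side equal to $-\sin\delta$.

Fix $p\ge2$, and set
$$t_*=(2p-1)\pi-\delta,\qquad t_e=2p\pi+\delta,\qquad\Delta=2a-(t_*-\delta).$$
Gravity is positive on $(t_*,t_e)$, and $G(t_*+s)=as+O(s^2)$. The detuning $\Delta$ vanishes at $\Gamma_p$, and $d\Delta/d\Gamma=2a/\Gamma$. From (7),
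$$b_0(t_*+s)=\Delta\Big(\frac{t_*-\delta}2+s\Big)-\frac a6s^3+O(s^4).\tag{9}$$
A soft landing is thus a cubic tangency, placed at the very start of an interval of positive gravity. The whole of that interval is available for settling.

### 3.2. Settling of the body on its feet

**Lemma 1.** *Suppose that $1\le G\le G_1$ and $0\le\dot G\le G_1$ on a time interval starting at $t_0$. Put $F=K/G+H$. There are constants $F_0$ and $C$, depending only on the body, $\mu$ and $G_1$, with the following property. Every $\gamma$-dissipative motion with small tilt and $F(t_0)\le F_0$ is at rest on all its feet at all times of the interval after $t_0+C\sqrt{F(t_0)}/\gamma$.*

With $G\equiv1$, this is finite-time stability on a horizontal floor at rest. The proof uses the impulse as a clock, following Routh. Scaling and compactness were used in a related way in [13] to show that a single multi-contact impact terminates.

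*Proof.* By (4),
$$dF\le-\gamma\,dS/G .\tag{10}$$

We first define a geometric constant. For each set of feet whose affine hull misses $O$, including the empty set, choose a line in the plate that contains these feet and misses $O$. Let $w$ be the rotation about that line with $\|w\|=1$. It moves the centre of mass vertically at a nonzero rate $\langle n,w\rangle$. Let $c_0>0$ be the least of the finitely many numbers $|\langle n,w\rangle|$, and put $D=3/c_0^2$.

It suffices to find $\eta>0$ such that, for small $F$, a time $D\sqrt F$ multiplies $F$ by at most $1-\eta\gamma$. The successive times then sum to at most $2D\sqrt{F(t_0)}/(\eta\gamma)$.

*Step 1: a limiting motion.* Suppose that no such $\eta$ exists. For each $m$ there is then a $\gamma_m$-dissipative motion starting with $0<F_m\le1/m$, for which $F$ drops by less than $\gamma_mF_m/m$ in the time $D\sqrt{F_m}$.

Divide times, velocities and impulses by $\sqrt{F_m}$, and heights by $F_m$. The time interval becomes $[0,D]$. On it $F\to1$ uniformly, and $S\to0$ by (10). The jumps of $u$ tend to zero, because $\|[u]\|^2\le(1+\mu)S$. After a rotation about the vertical, the orientation converges uniformly to the rest posture. Along a subsequence, $G$ tends to a constant $G_0\ge1$.

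The vertical momentum balance bounds the total impulse $P=\sum_iP_i$. Use $\sigma=t+P(0,t]$ as the variable, and interpolate velocities and impulses linearly across jumps. Then $t$, $V$, $I\Omega$, $\Lambda_i$, $h_i$ and $H$ are uniformly Lipschitz on uniformly bounded intervals. Also
$$\int h_i\,dP_i=0,\qquad\sum_i\int|v_i|\,dP_i\le S .$$
Extract a subsequence that converges uniformly, with weakly-$*$ convergent derivatives. With primes denoting $d/d\sigma$, the limit satisfies
$$u'=-G_0\,n\,t'+\sum_iB_i^*\Lambda_i',\qquad h_i'=(\hat z\cdot B_iu)\,t',\qquad\frac{\|u\|^2}{2G_0}+H=1,\tag{11}$$
where $B_i$, its adjoint and the norm are those of the rest posture.

Call foot $i$ *loaded* when $P_i'>0$. Almost everywhere, a loaded foot has $h_i=0$ and $B_iu=0$, and an unloaded foot has $\Lambda_i'=0$. By (2), the $h_i$ and $H$ are the values of one affine function at the $x_i$ and at $O$.

*Step 2: the centre of mass cannot accelerate upwards.* A Lipschitz function has zero derivative almost everywhere on its zero set. Hence $B_iu'=0$ almost everywhere that foot $i$ is loaded. The scalar product of the first equation in (11) with $u'$ therefore gives
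$$\|u'\|^2=-G_0\,t'\,V_z' .\tag{12}$$
In particular, $u'=0$ where $t'=0$.

*Step 3: it accelerates downwards at a definite rate.* Consider a typical $\sigma$ with $t'>0$, and suppose that $O$ lies in the affine hull of the loaded feet. Then $H=0$, and so all the $h_i$ vanish, because $O$ is interior. Almost everywhere their derivatives vanish too, so $u$ is a horizontal rigid motion. At least two feet are loaded, since no foot lies at $O$, and they are stationary. Thus $u=0$, which contradicts the energy relation in (11).

The affine hull therefore misses $O$. The corresponding rotation $w$ has $B_iw=0$ at every loaded foot, so $\langle u',w\rangle=-G_0t'\langle n,w\rangle$. Hence $\|u'\|\ge c_0G_0t'$. With (12), this gives $V_z'\le-c_0^2G_0t'$ almost everywhere.

Since $|V_z|\le\sqrt{2G_0}$, integration yields $D\le2\sqrt2/c_0^2$. This contradicts the choice of $D$. ∎

### 3.3. Locking of the period-$p$ modes

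**Theorem 1.** *Fix the body, $\mu>0$ and $p\ge2$. There is $c>0$ such that the following holds for every $\gamma\in(0,1]$. Suppose that at $t=\delta$*
$$|\Gamma-\Gamma_p|+\|u\|+|H|+\theta\le c\gamma^2 .\tag{13}$$
*Then every $\gamma$-dissipative motion is exactly at rest on all its feet during each interval*
$$[\,2\pi kp-\pi/2,\ 2\pi kp+\delta\,],\qquad k=1,2,\dots$$
*At the end of each such interval it takes off flat and follows the flight (7).*

*For Moreau's law, the right side of (13) can be taken to be $c(1-\varepsilon)^2$, with $c$ independent of $\varepsilon$.*

The take-offs and flights thus repeat exactly, up to a horizontal displacement, even when the rebounds are not uniquely determined.

*Proof.* Let $\beta=c\gamma^2$, with $c$ to be chosen. The constants $C$ below do not depend on $\gamma$ or $\beta$.

*Take-off.* Let $U=\dot b_0$, so that $\dot U=-G$. Equations (3) and (4) give
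$$d\big(\tfrac12\|u-Un\|^2\big)=dK+G\,dH-U\,dP\le-U\,dP .$$
On $[\delta,\pi-\delta]$ we have $U\ge0$, so $\|u-Un\|\le\beta$. The same quantity is constant in free flight. At $t=\pi-\delta$ the gap $b_0$ is bounded below, so all the feet are in the air. Until the next contact,
$$\|u-Un\|\le\beta,\qquad\theta+|H-b_0|+|h_i-b_0|\le C\beta .$$

*Landing.* By Sect. 3.1, $b_0$ is bounded below on $[\pi-\delta,t_*-s_1]$ for any fixed small $s_1$, provided $\beta$ is small. By (9), $b_0(t_*-s)\ge as^3/12-C\beta$ for $0\le s\le s_1$. So there is no contact between $\pi-\delta$ and $t_*-s_0$, where $s_0=L\beta^{1/3}$ and $L$ is a large constant. At time $t_*-s_0$,
$$\|u\|\le Cs_0^2,\qquad H+\theta\le Cs_0^3 .$$
On $[t_*-s_0,t_*+s_0]$ we have $|G|\le Cs_0$, and (4) gives $d\|u\|\le|G|\,dt$. The two bounds therefore persist, with a larger $C$. Since $G(t_*+s_0)\ge as_0/2$, it follows that
$$F(t_*+s_0)\le Cs_0^3\le C\beta .$$

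*Settling.* Gravity increases on $(t_*,2p\pi-\pi/2]$, so $F$ does not increase there. On $[(2p-1)\pi,\,2p\pi-\pi/2]$ we have $1\le G\le1+\Gamma$ and $0\le\dot G\le\Gamma$. Lemma 1 brings the body to rest within a time $C\sqrt\beta/\gamma=C\sqrt c$. This is less than $\pi/2$ for small $c$.

*Repetition.* From $2p\pi-\pi/2$ to $t_e$, gravity decreases and $d(K+GH)\le\dot GH\,dt\le0$. The body stays at rest. At $t_e$, hypothesis (13) holds again with no perturbation of the state. The take-off estimate now gives $u=Un$ exactly, and the argument repeats. The last assertion follows from (6). ∎

### 3.4. Mapping the windows

Consider the ball of restitution $\varepsilon$ that leaves rest at $t=\delta$. Call $\Gamma$ *locking* for period $p$ if the first landing occurs after $t_e-2\pi$ and the ball comes to rest at some time $t_c\in[t_*,t_e)$. Its height $b(t)$ is then $2\pi p$-periodic.

By Theorem 1, applied to a flat motion, all $\Gamma$ near $\Gamma_p$ are locking. Let $\Gamma_p^-(\varepsilon)$ and $\Gamma_p^+(\varepsilon)$ be the ends of the largest interval of locking values containing $\Gamma_p$.

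The edges involve two universal numbers, which come from the elastic ball in the linearly growing gravity $G=\sigma$. Start from $\sigma_1=\pm1$ and $w_1=1/2$, and define the impact times $\sigma_{k+1}>\sigma_k$ and speeds $w_{k+1}$ by
$$6w_k=(\sigma_{k+1}-\sigma_k)(2\sigma_k+\sigma_{k+1}),\qquad6w_{k+1}=(\sigma_{k+1}-\sigma_k)(\sigma_k+2\sigma_{k+1}).\tag{14}$$
Put $j_k=w_k\sigma_k^{-1/3}$ and $J_\pm=\lim j_k$.

**Theorem 2.** *The limits $J_\pm$ exist and are positive. Let $Z_p=\int_{t_*}^{t_e}G^{2/3}\,dt$, evaluated at $\Gamma=\Gamma_p$. Then*
$$\lim_{\varepsilon\to1}\frac{|\Gamma_p^\pm(\varepsilon)-\Gamma_p|}{(1-\varepsilon)^{9/5}}=\frac{\Gamma_p}{12a_p}\left(\frac{Z_p}{2J_\pm a_p^{2/3}}\right)^{9/5}.\tag{15}$$

The proof matches (14) to the classical adiabatic invariant $v^3/G$ of a ball in slowly varying gravity.

*Proof. The constants.* By (14), $w_k$ increases, which forces $\sigma_k\to\infty$. Also $\sigma_2>0$. For $k\ge2$, with $q=\sigma_{k+1}/\sigma_k$,
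$$\frac{j_{k+1}}{j_k}=\frac{1+2q}{2+q}\,q^{-1/3},\qquad\frac d{dq}\log\Big(\frac{1+2q}{2+q}\,q^{-1/3}\Big)=-\frac{2(q-1)^2}{3q(1+2q)(2+q)} .$$
So $j_k$ decreases, and $\log j_k$ drops by $O((q-1)^3)$ at each step. From (14), $q-1\le2j_2\sigma_k^{-5/3}$. The drops are therefore bounded by $C\sigma_k^{-13/3}(\sigma_{k+1}-\sigma_k)$, which is summable. Thus $J_\pm>0$.

*The first impacts.* Put $\alpha=1-\varepsilon$ and $s_0=|6\Delta|^{1/3}$. Take a sequence of parameters with $\alpha\to0$, with $\Delta$ of fixed sign $\pm$, and with $s_0^{5/3}/\alpha\to y\in[0,\infty)$. Let $t_k$ be the impact times and $v_k$ the incoming speeds. Write $G_k=G(t_k)$ and $Y_k=v_kG_k^{-1/3}$.

Set $t=t_*+s_0\sigma$ and divide heights by $as_0^3$. By (9), the first flight tends to $(\pm1-\sigma^3)/6$, and the gravity tends to $\sigma$. The limiting impacts are those of (14), and all are transversal. For each fixed $m\ge2$, therefore,
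$$t_m=t_*+s_0\big(\sigma_m+o(1)\big),\qquad Y_m=\big(j_m+o(1)\big)a^{2/3}s_0^{5/3}.$$

*The later impacts.* Put $\chi_k=Y_kG_k^{-5/3}$ and $\tau_k=t_{k+1}-t_k$. When $\chi_k$ is small, Taylor expansion over one flight gives
$$\varepsilon v_k=\tau_k\Big(\frac{G_k}2+\frac{\dot G_k\tau_k}6+O(\tau_k^2)\Big),\qquad v_{k+1}=\tau_k\Big(\frac{G_k}2+\frac{\dot G_k\tau_k}3+O(\tau_k^2)\Big),$$
with $\tau_k/G_k=O(\chi_k)$. The first-order change of $v$ cancels that of $G^{1/3}$. This leaves
$$Y_{k+1}=\varepsilon Y_k\big(1+O(\chi_k^2)\big),\qquad Y_k=\tfrac12\tau_kG_k^{2/3}\big(1+O(\chi_k+\alpha)\big).\tag{16}$$

Fix a small $s_1>0$ and a large $m$, and consider the impacts with $t_m\le t_k\le t_e-s_1$. We use the bound $G\ge c\min(t-t_*,t_e-t)$. As long as $Y_k\le2Y_m$, it gives $\chi_k\le C\sigma_m^{-5/3}+o(1)$ and $\tau_k=o(1)$. It also gives
$$\sum_kY_k\chi_k^2\le CY_m^2\int_{t_m}^{t_e-s_1/2}G^{-8/3}\,dt\le Y_m\big(C\sigma_m^{-5/3}+o(1)\big).$$
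This last estimate shows that $Y_k\le2Y_m$ continues to hold. Summing (16), we obtain
$$\frac{Y_k}\alpha=j_ma^{2/3}y-\frac12\int_{t_*}^{t_k}G^{2/3}\,dt+O(\sigma_m^{-5/3})+o(1),\tag{17}$$
uniformly, up to and including the first impact after $t_e-s_1$ if there is one. The implied constant does not depend on $m$ or $s_1$.

*The threshold.* Let $y_\pm=Z_p/(2J_\pm a_p^{2/3})$.

If $y<y_\pm$, choose $s_1$ small and $m$ large. The right side of (17) would be negative at an impact near $t_e-s_1$. So the impacts accumulate earlier, and $\Gamma$ is locking.

If $y>y_\pm$, then (17) gives $Y_k\ge c\alpha$, with $c$ independent of $s_1$. The impacts cannot accumulate before $t_e-s_1$, and there is one at $t_l=t_e-s_1+o(1)$. After it $G$ decreases, so $\dot b^2/2G+b$ increases during flights. Hence
$$v_{k+1}/G_{k+1}\ge\varepsilon v_k/G_k,\qquad\tau_k\ge2\varepsilon v_k/G_k .$$
Coming to rest before $t_e$ would require
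$$s_1+o(1)\ge\frac{2\varepsilon}\alpha\,Y_lG_l^{-2/3}\ge c\,s_1^{-2/3},$$
which is false for small $s_1$. So $\Gamma$ is not locking.

Since the sequence was arbitrary, the edges satisfy $s_0^{5/3}/\alpha\to y_\pm$. Finally, $s_0^3\sim12(a_p/\Gamma_p)|\Gamma-\Gamma_p|$, which gives (15). ∎

The first few terms of (14) give $J_+\approx0.50$ and $J_-\approx2.05$. In the elastic limit, the window therefore extends about thirteen times farther above $\Gamma_p$ than below it.

Every body admits flat motions. Combining Theorems 1 and 2, the window in which all small perturbations are erased within one cycle has a width between $c(1-\varepsilon)^2$ and $C(1-\varepsilon)^{9/5}$ as $\varepsilon\to1$. The point $\Gamma_p$ is independent of the materials and the shape, as [11] anticipated, but the width is not independent of the restitution.

## 4. Twist modes

### 4.1. Method: a perturbed ball

We shall regard each bead as a ball that receives small kicks from the others. Consider a gap $h\ge0$ satisfying
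$$d\dot h=-G\,dt+d\lambda+d\nu .\tag{18}$$
Here $\lambda\ge0$ is carried by $\{h=0\}$, the rule $\dot h^++\varepsilon\dot h^-=0$ holds $\lambda$-almost everywhere, and $\nu$ is an arbitrary signed measure.

**Lemma 2.** *Let $\Gamma$ be locking for period $p$, and let $\zeta>0$. There are $\rho_1>0$ and $C$ with the following property. Let $t_0\in\{\delta,\delta+2\pi,\dots,t_e-2\pi\}$. Suppose that $(h,\dot h)$ is within $\rho_1$ of $(b,\dot b)$ at $t_0$, and that $\nu$ has total variation $\eta\le\rho_1$ on $[t_0,t_e]$. Then on that interval*
$$|h-b|\le\zeta,\qquad|\dot h|\le\max|\dot b|+1,$$
*and $h+|\dot h|\le C\eta$ at $t_e$. The first two bounds also hold for a solution stopped before $t_e$.*

The point is that the final error does not depend on the initial one.

*Proof.* A contact never increases $|\dot h|$, and the non-atomic part of $\lambda$ acts only where $h=\dot h=0$. This gives three estimates.

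(a) We have $d|\dot h|\le|G|\,dt+|d\nu|$.

(b) While $b$ is in free flight with $\dot b\ge0$, contacts do not increase $|\dot h-\dot b|$. This difference therefore grows by at most $\eta$.

(c) Put $R=\sqrt{\dot h^2+2Gh}$. Between contacts, and apart from $\nu$, its logarithmic growth rate is at most $\max(\dot G,0)/2G$. So for $t_*<t_1\le t\le t_e$,
$$R(t)\le\sqrt{\frac{1+\Gamma}{G(t_1)}}\,\big(R(t_1)+\eta\big).$$

Let $\rho_1\to0$. By (b), $h$ follows $b$ through a take-off. By (18), it follows $b$ wherever $b>0$. When $b$ lands at nonzero speed, $h$ reaches zero at nearly the same time and speed. The required jump exceeds $\eta$, so $\lambda$ has an atom there and $h$ rebounds by the same rule. Thus $h$ follows $b$ through any finite number of impacts.

Suppose that $t_c>t_*$. All landings of $b$ then have nonzero speed. We can choose $t_1$ near $t_c$, preceded by finitely many impacts, at which $R$ is as small as we wish. For $\varepsilon=0$ we take $t_1$ just after $t_c$ and use (a).

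Suppose instead that $t_c=t_*$, so that $\Gamma=\Gamma_p$. Then (9) and (a), applied on $[t_*-s,t_*+s]$, give $R(t_*+s)\le Cs^2+o(1)$. The factor in (c) for $t_1=t_*+s$ is only $O(s^{-1/2})$.

In both cases, (c) makes $\dot h$, and hence $h$, as small as we wish on $[t_1,t_e]$. This proves the first two bounds.

Now fix an interval $[t_2,t_3]\subset(t_c,t_e)$, on which $G\ge G_2>0$. We use a variant of the familiar time-to-rest function of the ball,
$$\Psi=\dot h+\kappa R,\qquad\kappa=\frac2{1-\varepsilon}.$$
It satisfies $\Psi\ge R$. At an impact of speed $v$ it changes by $-(1-\varepsilon)v\le0$. As long as $R^\pm>0$,
$$d\Psi\le\Big(-G+\kappa|\dot G|\sqrt{h/2G}\Big)dt+(1+\kappa)|d\nu|\le-\tfrac12G_2\,dt+(1+\kappa)|d\nu| ,$$
because $h$ is small. Since $\Psi(t_2)$ and $\eta$ are also small, a one-sided value of $R$ must vanish in $[t_2,t_3]$. From that instant, (c) gives $|\dot h|\le C\eta$, and integration gives $h\le C\eta$. ∎

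### 4.2. Results for the trimer

The trimer consists of three identical homogeneous beads of radius $r$, held in an equilateral triangle by a massless frame. Their centres lie at distance $d$ from the centre of mass. We call the trimer slender when $r/d$ and $1/d$ are small. The second condition compares its size with $g/\omega^2$, which is $0.4$ mm at 25 Hz.

**Theorem 3.** *Let $0\le\varepsilon<1$ and $\mu\ge0$, and let $\Gamma$ be any locking value for period $p$. Given $\zeta>0$ and $K_0>0$, there is $\rho>0$ with the following property. Let $r/d+1/d\le\rho$, and let $k_1,k_2,k_3$ be any integers. Suppose that at $t=\delta$ we have $K\le K_0$, and that each $(h_i,\dot h_i)$ is within $\rho$ of $(b,\dot b)(\delta-2\pi k_i)$. Then every motion obeying (5) satisfies*
$$|h_i(t)-b(t-2\pi k_i)|\le\zeta\qquad\text{for all }t\ge\delta,\quad i=1,2,3 .$$

For $\mu=0$ the data are analytic and the three constraints are independent. The motion then exists and is unique by Ballard's theorem [14].

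*Proof. Decoupling.* The principal moments of inertia are $d^2/2+2r^2/5$ (twice) and $d^2+2r^2/5$. Let $X_i$ be the vector from the centre of mass to the centre of bead $i$. An impulse $\Lambda_j$ changes $\dot h_i$ by
$$\hat z\cdot\Lambda_j+(X_i\times\hat z)\cdot I^{-1}(\ell_j\times\Lambda_j).$$
For $r=0$ and $\theta=0$, friction exerts only a vertical torque. The expression then reduces to $(1+2X_i\cdot X_j/d^2)P_j$, which is $3P_j$ for $i=j$ and zero otherwise. This is the classical centre-of-percussion property.

The coefficients depend smoothly on $r/d$ and on the orientation. The centrifugal and gyroscopic terms are $O(d|\Omega|^2)=O(K/d)$. Each gap therefore obeys (18), with $\lambda=3P_i$ and
$$|d\nu_i|\le C(r/d+\theta)\,dP+C(K/d)\,dt .\tag{19}$$

*Tracking.* Assume $\zeta\le1$, and put $C_1=\max|\dot b|+1$. A constant $K_1>K_0$, independent of $\rho$, is fixed below. Consider the maximal time interval on which $K<K_1$ and all $h_i<\max b+2$.

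On it, $\theta=O(1/d)$, and the vertical momentum balance bounds the impulse per cycle. By (19), the variation $\eta$ of $\nu_i$ per cycle tends to zero with $\rho$. Choose $\rho\le\rho_1$ so small that $\eta$ and the final error $C\eta$ of Lemma 2 are at most $\rho_1$. That lemma then applies to each bead, cycle after cycle. It gives the desired estimate, together with $|\dot h_i|\le C_1$.

Since $K$ has no upward jumps, it remains only to show that $K$ stays below $K_1$.

*Energy bound without friction.* If $\mu=0$, the horizontal momentum and the vertical angular momentum are conserved. Together with the three $\dot h_i$, they determine $u$. Hence $K\le C(K_0+C_1^2)$, and we take $K_1$ larger than this.

*Energy bound with friction.* If $\mu>0$, fix a multiple $L$ of $2\pi$ with $L\ge2C_1+4$. Decrease $\rho$ so that $K_1/d\le1$ and each $\nu_i$ varies by at most $1$ over a time $L$.

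On $[t,t+L]$ we have $\int G=L$. Integrating (18) shows that each bead receives an impulse $P_i\ge1$. Since $V_z$ is the mean of the $\dot h_i$, the total impulse is at most $L+2C_1$. By (3), each $v_i$ then varies by at most a constant $C_2$.

The three contact points are not collinear, so $\max_i|v_i|\ge c\sqrt K$. The work of gravity is at most $C_3=(1+\Gamma)C_1L$. From (4),
$$K(t+L)\le K(t)+C_3-\gamma\big(c\sqrt{K(t)}-C_2\big).$$
None of these constants depends on $K_1$ or $\rho$. This includes $\gamma$, because $B$ is bounded uniformly for $r\le d$.

Thus $K(t+L)\le K(t)$ whenever $K(t)$ exceeds a fixed value $K_2$. Over any time $L$, the energy rises by at most $C_3$. It therefore never exceeds $\max(K_0,K_2)+2C_3$, and we take $K_1$ larger than this. ∎

Up to a common shift in time, there are $p^2$ patterns $(k_1,k_2,k_3)$.

For $p=2$, they are the flat mode and three copies of $(0,0,1)$. In the latter, a double landing and a single landing alternate at equal intervals, as in the twist-2 mode of [11]. Those authors wondered whether the equality reflected their limited time resolution. In the slender limit it is a property of the mode.

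For $p=3$, there are the flat mode, three copies each of $(0,0,2)$ and $(0,0,1)$, and the pair $(0,1,2)$ and $(0,2,1)$. The pattern $(0,0,2)$ has delays in the ratio $2:1$, as reported for the twist-3 mode. The pattern $(0,0,1)$ reverses that ratio. The last two are chiral: the beads land in turn around the triangle, one per period.

## 5. Conclusions

The persistent-contact modes of the trimer are a general feature of bodies standing on three or more feet. Around each acceleration $\Gamma_p$ of (8) there is an open window in which every small perturbation is erased within one cycle, for any positive friction and any restitution below one. For flat motions, the edges of the window follow the law (15). For slender trimers, every value in that window supports $p^2$ locked patterns, among them the observed twist modes.

Several questions remain. The constants in Theorems 1 and 3 are not explicit, so we do not claim that the particular trimers of [11] satisfy the smallness conditions. For a general body, the exponent of the stable window is only located between $9/5$ and $2$. The twist patterns are proved to persist forever, but not to be exactly periodic. The random walk of the trimer outside the windows is not addressed.
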